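\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Cb}{{\bf C}}
\newcommand{\Qb}{{\bf Q}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\ap}{\mathrel{\#}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
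\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quantum relations without topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weaver identified the quantum relations on a von Neumann algebra $\Mx$ with
the open sets of pairs of projections in $\Mx \vt \Bc(l^2)$ that respect
joins and are compatible with every operator on $l^2$. We prove that openness
is automatic and that compatibility need only be assumed for two fixed
isometries. One operator is never enough. Thus a quantum relation is the same
thing as a join preserving map on a projection lattice which commutes with two
given maps. We also determine which von Neumann algebras can replace
$\Bc(l^2)$: they are the infinite factors with the weak* operator
approximation property.

The same method shows that every subspace lattice has property (p) of Shulman
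and Todorov, and it settles the lattice tensor product problem in the case
where one of the two algebras consists of scalars.
\end{abstract}

\maketitle

A {\it quantum relation} on a von Neumann algebra $\Mx \subseteq \Bc(H)$ is a
weak* closed subspace $\Vc \subseteq \Bc(H)$ with $\Mx'\Vc\Mx' \subseteq \Vc$.
The notion was introduced by Weaver \cite{W} in connection with his work with
Kuperberg on quantum metrics \cite{KW}. The main theorem of \cite{W} describes
these objects without mentioning $H$. Write $\Pc$ for the projection lattice
of $\Mx \vt \Bc(l^2)$ and $[X]$ for the range projection of an operator $X$,
and put
$$\Rc_\Vc = \{(P,Q) \in \Pc^2: P(\Vc \otimes I)Q \neq 0\}.$$
According to (\cite{W}, Theorem 2.32), $\Vc \mapsto \Rc_\Vc$ is a bijection
onto the {\it intrinsic quantum relations}. These are the sets
$\Rc \subset \Pc^2$ which are open for the weak operator topology and obey the
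axioms
\begin{quote}
\noindent (i) $(0,0) \notin \Rc$;

\noindent (ii) $(\bigvee P_\lambda, \bigvee Q_\kappa) \in \Rc$ if and only if
$(P_\lambda, Q_\kappa) \in \Rc$ for some $\lambda$ and $\kappa$;

\noindent (iii) for each $B \in I \otimes \Bc(l^2)$, $(P,[BQ]) \in \Rc$ if and
only if $([B^*P],Q) \in \Rc$.
\end{quote}

The commutative prototype, a measurable relation (\cite{W}, Definition 1.2), is
defined by order alone. One might expect the topology to be the price of
noncommutativity, since weak* closedness of $\Vc$ has to be recorded somewhere
and noncommuting projections can converge in ways that have little to do with
joins. Openness is indeed used in the last step of Weaver's proof, and it is
retained in the later treatments \cite{KW, GP}.

We show that it can be deleted: axioms (i)--(iii) by themselves characterize
quantum relations (Theorem \ref{intrinsic}). Nearly all of axiom (iii) can be
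deleted along with it. Our main result (Theorem \ref{main}) gives two
isometries $S$ and $T$ on $l^2$ such that, for every $\Mx$, a set
$\Rc \subset \Pc^2$ comes from a quantum relation if and only if it satisfies
(ii), with empty families allowed, and satisfies (iii) for $B = I \otimes S$
and $B = I \otimes T$. The number two is optimal (Proposition \ref{sharp}).
Equivalently, quantum relations are the join preserving maps $\Pc \to \Pc$
that commute with conjugation by $S$ and by $T$, and their product is
composition of maps (Corollary \ref{maps}).

The axioms make sense with any von Neumann algebra $\Nc$ in place of
$\Bc(l^2)$. We prove that they characterize quantum relations for all $\Mx$
exactly when $\Nc$ is an infinite factor with the weak* operator approximation
property (Theorem \ref{test}). This combines Theorem \ref{intrinsic} with
results of Kraus \cite{Kr2, Kr3}.

Removing the topology also has consequences for invariant subspaces. The
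lattice tensor product formula, which goes back to Hopenwasser \cite{Hop}, is
the equation
$$\Lat(\Ac_1 \vt \Ac_2) = \Lat \Ac_1 \otimes \Lat \Ac_2$$
for reflexive algebras $\Ac_1$ and $\Ac_2$. Papapanayides and Todorov
\cite{PT} record that it is open even when $\Ac_2 = \Cb I$. On $l^2$ this case
amounts to {\it property (p)} of Shulman and Todorov \cite{ST}. That property
was established for certain classes of lattices, the result of \cite{PT}
covering tensor products of a separably acting commutative subspace lattice
with a lattice having the rank one density property. We prove that all
subspace lattices have property (p) (Theorem \ref{propp}). The formula then
holds for $\Ac_2 = \Cb I_K$ and all reflexive $\Ac_1$ precisely when $K$ has
dimension one or infinity (Theorem \ref{scalars}).

We borrow from \cite{W} the plan of passing from projections to vectors and
from pairs of vectors to normal functionals, as well as the device of adding
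functionals by placing their vectors in orthogonal parts of $l^2$. The new
point is Theorem \ref{linear}, which gets a closed space of functionals from
separate linearity, with no invariance or joint continuity assumed. It takes
the place of Lemmas 2.30 and 2.31 of \cite{W}, and our proof does not use
Weaver's theorem. The use of join preserving maps to describe operator spaces
is due to Erdos \cite{Erd}; see also the bilattices of \cite{ShT}. A different
intrinsic description of quantum relations, by weak* closed left ideals in an
extended Haagerup tensor product, was found by Gonz\'alez-P\'erez \cite{GP}
and developed in \cite{Zhu}. For recent work on products of quantum relations
see \cite{Daws}.

Hilbert spaces are complex, nonzero, and of arbitrary dimension, except that
$l^2$ is separable with basis $e_1, e_2, \ldots$. Standard von Neumann algebra
theory can be found in \cite{Tak}.

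\tableofcontents

\section{Relations on vectors}

The results of this section involve no von Neumann algebra. They will be
applied both to quantum relations and to subspace lattices.

\subsection{Basic definitions}
Let $H$ be a Hilbert space. For $v,w \in H \otimes l^2$ define
$\omega_{v,w} \in \Bc(H)_*$ by
$$\omega_{v,w}(A) = \langle (A \otimes I)w, v\rangle,$$
and let $\supp(v)$ be the smallest closed subspace $K \subseteq l^2$ with
$v \in H \otimes K$. We need two elementary facts.
\begin{quote}
\noindent (F1) $\omega_{v,w} = 0$ if and only if $\supp(v) \perp \supp(w)$.

\noindent (F2) If $K \subseteq l^2$ is closed and infinite dimensional, then
each $\omega \in \Bc(H)_*$ equals $\omega_{v,w}$ for some
$v,w \in H \otimes K$ with $\|v\|^2 = \|w\|^2 = \|\omega\|$.
\end{quote}
For (F1), expand $v = \sum h_i \otimes v_i$ and $w = \sum h_i \otimes w_i$ in
an orthonormal basis $\{h_i\}$ of $H$. The supports are the closed spans of
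the $v_i$ and of the $w_i$, and the values of $\omega_{v,w}$ on matrix units
are the numbers $\langle w_j, v_i\rangle$. Fact (F2) is the singular value
decomposition of a trace class operator.

\begin{defi}
(a) A {\it polarity} on a Hilbert space is a binary relation $\ap$ on its
vectors such that $\{v: v \ap w\}$ is a closed subspace for each $w$ and
$\{w: v \ap w\}$ is a closed subspace for each $v$.

\noindent (b) A polarity on $H \otimes l^2$ is {\it local} if $v \ap w$
whenever $\omega_{v,w} = 0$.

\noindent (c) A pair $(v,w)$ in $H \otimes l^2$ is {\it narrow} if
$v,w \in H \otimes K$ for some closed subspace $K \subseteq l^2$ of infinite
codimension.
\end{defi}

\subsection{Linearization}
We show that on narrow pairs a local polarity is given by a space of
operators.

\begin{lemma}\label{transfer}
Let $\ap$ be a local polarity on $H \otimes l^2$ and let $(v,w)$ and $(v',w')$
be narrow pairs with $\omega_{v,w} = \omega_{v',w'}$. If $v' \ap w'$ then
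$v \ap w$.
\end{lemma}

\begin{proof}
Say $v,w \in H \otimes K$ and $v',w' \in H \otimes K'$, where $K$ and $K'$
have infinite codimension. Assume first that $K \perp K'$. Then
$\omega_{v,w'} = \omega_{v',w} = 0$ and
$$\omega_{v + v', w - w'} = \omega_{v,w} - \omega_{v',w'} = 0,$$
so locality gives
$$v \ap w', \qquad v' \ap w, \qquad (v + v') \ap (w - w').$$
The first of these and the hypothesis $v' \ap w'$ yield $(v + v') \ap w'$.
Adding the third, we get $(v + v') \ap w$. Subtracting the second, we get
$v \ap w$.

In general, choose an orthonormal sequence whose terms lie alternately in
$K^\perp$ and in $(K')^\perp$. This is possible because each step imposes only
finitely many linear conditions on an infinite dimensional space. We obtain
infinite dimensional closed subspaces $K_1$ and $K_2$ with $K \perp K_1$,
$K_1 \perp K_2$, and $K_2 \perp K'$. By (F2) there are
$v_i, w_i \in H \otimes K_i$ with $\omega_{v_i,w_i} = \omega_{v,w}$
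($i = 1,2$). The case already treated now gives in turn $v_2 \ap w_2$,
$v_1 \ap w_1$, and $v \ap w$.
\end{proof}

\begin{theo}\label{linear}
Let $\ap$ be a local polarity on $H \otimes l^2$. Then there is a weak* closed
subspace $\Vc \subseteq \Bc(H)$ such that every narrow pair $(v,w)$ satisfies
$$v \ap w \quad\Leftrightarrow\quad \omega_{v,w}|_\Vc = 0.$$
\end{theo}

\begin{proof}
Let $\Ec$ be the set of functionals $\omega_{v,w}$ with $(v,w)$ narrow and
$v \ap w$. By Lemma \ref{transfer}, a narrow pair satisfies $v \ap w$ if and
only if $\omega_{v,w} \in \Ec$. It is therefore enough to show that $\Ec$ is a
norm closed subspace of $\Bc(H)_*$; by the Hahn-Banach theorem we may then
take $\Vc$ to be its annihilator.

Certainly $\Ec$ contains $0$ and is stable under scalar multiplication. Let
$\omega_1, \omega_2, \ldots \in \Ec$ with $\sum \|\omega_n\| < \infty$. Fix
mutually orthogonal infinite dimensional closed subspaces
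$K_0, K_1, K_2, \ldots$ of $l^2$, and for $n \geq 1$ use (F2) to write
$\omega_n = \omega_{v_n,w_n}$ with $v_n,w_n \in H \otimes K_n$ and
$\|v_n\|^2 = \|w_n\|^2 = \|\omega_n\|$. Then $v_m \ap w_n$ for all $m$ and
$n$, by Lemma \ref{transfer} when $m = n$ and by locality when $m \neq n$.

The orthogonal series $v = \sum v_n$ and $w = \sum w_n$ converge. Since $\ap$
is a polarity, we get first $v_m \ap w$ for all $m$ and then $v \ap w$. Both
vectors are orthogonal to $H \otimes K_0$, so the pair is narrow, and hence
$\sum \omega_n = \omega_{v,w} \in \Ec$. Thus $\Ec$ contains the sum of each of
its absolutely convergent series. It follows that $\Ec$ is a linear subspace
and is complete.
\end{proof}

\section{Quantum relations}

\subsection{Basic definitions}
We write $\Pc(\Cc)$ for the projection lattice of a von Neumann algebra $\Cc$
and $P^\perp$ for $I - P$. If $\Cc \subseteq \Bc(G)$ and $v \in G$ then $P_v$
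denotes the least member of $\Pc(\Cc)$ that fixes $v$, namely the projection
onto $\overline{\Cc' v}$. In a tensor product $\Mx \vt \Nc$ we abbreviate
$I \otimes B$ to $B$ for $B \in \Nc$.

\begin{defi}\label{joinrel}
(a) A {\it join relation} on $\Pc(\Cc)$ is a set $\Rc \subset \Pc(\Cc)^2$
which satisfies axiom (ii) for all families, including empty ones. In
particular $\Rc$ is increasing in each variable and contains no pair of the
form $(P,0)$ or $(0,Q)$.

\noindent (b) Let $B \in \Nc$. A set $\Rc \subset \Pc(\Mx \vt \Nc)^2$ is
{\it $B$-balanced} if
$$(P,[BQ]) \in \Rc \quad\Leftrightarrow\quad ([B^*P],Q) \in \Rc$$
for all projections $P$ and $Q$ in $\Mx \vt \Nc$.
\end{defi}

The basic example is $\{(P,Q): P\Wc Q \neq 0\}$, for any set of operators
$\Wc$. This is a join relation. It is open, because on projections the weak
and strong operator topologies coincide and multiplication is jointly strongly
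continuous on bounded sets. It is $B$-balanced whenever $B$ commutes with
$\Wc$, because for $X \in \Wc$ both $PX[BQ] = 0$ and $[B^*P]XQ = 0$ are
equivalent to $PXBQ = 0$.

\begin{lemma}\label{dictionary}
(a) Let $\Rc$ be a join relation on $\Pc(\Cc)$, where $\Cc \subseteq \Bc(G)$,
and write $v \ap w$ if $(P_v,P_w) \notin \Rc$. Then $\ap$ is a polarity on $G$
and
$$(P,Q) \notin \Rc \quad\Leftrightarrow\quad v \ap w \hbox{ for all }
v \in \ran(P),\ w \in \ran(Q). \eqno{(*)}$$

\noindent (b) For any polarity on $H \otimes K$, condition $(*)$ defines a
join relation on $\Pc(\Bc(H \otimes K))$. If $B \in \Bc(K)$ and
$v \ap Bw \Leftrightarrow B^*v \ap w$ for all $v$ and $w$, then this relation
is $B$-balanced.

\noindent (c) If $\Rc$ is a join relation on $\Pc(\Cc)$ then
$\{(Q_1,Q_2): (Q_1^\perp, Q_2) \notin \Rc\}$ is a complete 0,1-sublattice of
$\Pc(\Cc)^2$.
\end{lemma}

\begin{proof}
(a) Fix $w$ and let $P_0$ be the join of all $P$ with $(P,P_w) \notin \Rc$.
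By axiom (ii), $(P,P_w) \notin \Rc$ if and only if $P \leq P_0$. So
$\{v: v \ap w\} = \ran(P_0)$. The other variable is handled in the same way.
Since $P = \bigvee\{P_v: v \in \ran(P)\}$, and likewise for $Q$, axiom (ii)
also gives $(*)$.

(b) If $v \ap w$ for all $v$ in one set and all $w$ in another, then the same
is true of the closed spans of these sets. Both assertions follow.

(c) Suppose $(Q_{1,\lambda}^\perp, Q_{2,\lambda}) \notin \Rc$ for all
$\lambda$. Then $(\bigwedge_\kappa Q_{1,\kappa}^\perp, Q_{2,\lambda})$ and
$(Q_{1,\lambda}^\perp, \bigwedge_\kappa Q_{2,\kappa})$ lie outside $\Rc$ for
all $\lambda$. Take joins over $\lambda$.
\end{proof}

For use below, note that an isometry $W \in \Bc(l^2)$ satisfies
$[WQ] = WQW^*$, $[W^*(WPW^*)] = P$, and $[W^*(WPW^*)^\perp] = P^\perp$ for all
$P,Q \in \Pc$. So if $\Rc \subset \Pc^2$ is $W$-balanced then
\begin{eqnarray}
(WPW^*, WQW^*) \in \Rc &\Leftrightarrow& (P,Q) \in \Rc, \label{iso1}\\
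((WPW^*)^\perp, WPW^*) \in \Rc &\Leftrightarrow& (P^\perp,P) \in \Rc.
\label{iso2}
\end{eqnarray}
The {\it corank} of an isometry or a projection is the codimension of its
range.

\subsection{Intrinsic characterization}
Our first characterization shows that the topological hypothesis in Weaver's
theorem is redundant.

\begin{theo}\label{intrinsic}
Let $\Mx \subseteq \Bc(H)$ be a von Neumann algebra, let
$\Pc = \Pc(\Mx \vt \Bc(l^2))$, and let $\Rc \subset \Pc^2$. The following are
equivalent:
\begin{quote}
\noindent (a) $\Rc = \Rc_\Vc$ for some quantum relation $\Vc$ on $\Mx$;

\noindent (b) $\Rc$ is open and satisfies axioms (i)--(iii);

\noindent (c) $\Rc$ satisfies axioms (i)--(iii);

\noindent (d) $\Rc$ is a join relation, $(E^\perp,E) \notin \Rc$ for all
$E \in \Pc(\Bc(l^2))$, and \eqref{iso1} holds for some isometry
$W \in \Bc(l^2)$ of infinite corank.
\end{quote}
The quantum relation in (a) is unique, and it is given by
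\begin{equation}\label{recover}
\Vc = \{A \in \Bc(H): P(A \otimes I)Q = 0 \hbox{ for all } (P,Q) \notin \Rc\}.
\end{equation}
\end{theo}

\begin{proof}
(a) $\Rightarrow$ (b) is the basic example above, and (b) $\Rightarrow$ (c) is
trivial.

(c) $\Rightarrow$ (d): Axiom (iii) with $B = 0$ says that $(P,0) \in \Rc$ if
and only if $(0,Q) \in \Rc$, for all $P$ and $Q$. By (i), no such pair belongs
to $\Rc$, so $\Rc$ is a join relation. Axiom (iii) with $B = E$,
$P = E^\perp$, and $Q = I$ shows that $(E^\perp,E) \notin \Rc$. We have
already derived \eqref{iso1} from (iii).

(d) $\Rightarrow$ (a): Let $\ap$ be the polarity of Lemma \ref{dictionary}
(a). If $\omega_{v,w} = 0$ and $E$ is the projection onto $\supp(w)$, then
$P_w \leq E$, and $P_v \leq E^\perp$ by (F1). So $\ap$ is local. Let $\Vc$ be
the space given by Theorem \ref{linear}.

For arbitrary $v$ and $w$ the pair $(Wv,Ww)$ is narrow and
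$\omega_{Wv,Ww} = \omega_{v,w}$. Moreover, $W$ commutes with $\Mx' \otimes I$,
so $P_{Wv} = WP_vW^*$ and $P_{Ww} = WP_wW^*$. Hence \eqref{iso1} gives
$$v \ap w \quad\Leftrightarrow\quad Wv \ap Ww \quad\Leftrightarrow\quad
\omega_{v,w}|_\Vc = 0.$$
By $(*)$, therefore, $(P,Q) \notin \Rc$ if and only if
$P(\Vc \otimes I)Q = 0$.

The space $\Vc$ is contained in the right side of \eqref{recover}. If
$A \notin \Vc$ then some $\omega_{v,w}$ vanishes on $\Vc$ but not at $A$, so
that $(P_v,P_w) \notin \Rc$ and $P_v(A \otimes I)P_w \neq 0$. This proves
\eqref{recover}. Since $\Mx' \otimes I$ commutes with $\Pc$, it follows that
$\Vc$ is a bimodule over $\Mx'$.

Uniqueness is proved as in (\cite{W}, Lemma 2.8). If $\Vc$ is any quantum
relation then, by the bimodule property, $\omega_{v,w}|_\Vc = 0$ if and only
if $P_v(\Vc \otimes I)P_w = 0$. Thus $\Rc_\Vc$ determines the preannihilator
of $\Vc$.
\end{proof}

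\subsection{Two isometries}\label{twoiso}
Condition (d) of Theorem \ref{intrinsic} still has one requirement for each
projection on $l^2$. We now derive all of these from two operators.

Define $Se_j = e_{2j}$. This is an isometry of infinite corank. Let
$\xi_1, \xi_2, \ldots$ enumerate the nonzero finitely supported vectors in
$l^2$ with coordinates in $\Qb(i)$. For $j \geq 2$, put
$\eta_j = \xi_n/\|\xi_n\|$ if $j = 2^n$, and put $\eta_j = e_1$ if $j$ is not
a power of $2$. The vector $S^k\eta_j$ involves finitely many coordinates, all
of index at least $2^k$. So we can recursively choose $k_2, k_3, \ldots$ such
that the vectors $S^{k_j}\eta_j$ involve disjoint sets of coordinates and
$S^{k_j}\eta_j$ involves only indices greater than $j$. Then
$$Te_1 = e_1, \qquad Te_j = S^{k_j}\eta_j \quad (j \geq 2)$$
defines an isometry. These $S$ and $T$ are fixed for the rest of the paper.

The proof of the next lemma carries out arithmetic by lattice operations, in
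the manner of classical coordinatization.

\begin{lemma}\label{generate}
Let $\Fc$ be a complete 0,1-sublattice of the lattice of closed subspaces of
$l^2$. Suppose that every closed subspace $K$ satisfies
$$K \in \Fc \quad\Leftrightarrow\quad SK \in \Fc \quad\Leftrightarrow\quad
TK \in \Fc.$$
Then $\Fc$ contains every closed subspace.
\end{lemma}

\begin{proof}
The range of $T^n$ belongs to $\Fc$, contains $e_1$, and lies in the closed
span of $e_1$ and $\{e_j: j \geq n + 2\}$. Intersecting over $n$ shows that
$\Cb e_1 \in \Fc$. For $n \geq 1$ and $j = 2^n$ we then have
$S^{k_j}(\Cb\xi_n) = TS^n(\Cb e_1) \in \Fc$, so $\Cb\xi_n \in \Fc$.

For nonzero $a \in l^2$ consider the hyperplane
$H_a = \{x \in l^2: \sum a_jx_j = 0\}$. If $a_k \neq 0$ then each $x \in H_a$
is the sum of the norm convergent series
$\sum_{j \neq k} x_j(e_j - (a_j/a_k)e_k)$. Therefore
\begin{equation}\label{hyper}
H_a = \bigvee_{j \neq k} \Cb\Big(e_j - \frac{a_j}{a_k}e_k\Big).
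\end{equation}
In particular $H_a \in \Fc$ whenever all coordinates of $a$ lie in $\Qb(i)$,
even if infinitely many are nonzero.

Now fix $j \neq k$ and $\lambda \in \Cb$, and list the remaining indices as
$m_1, m_2, \ldots$. Let $\lambda_0 = 0$, choose $\lambda_n \in \Qb(i)$ with
$|\lambda - \lambda_n| \leq 4^{-n}$ for $n \geq 1$, and put
$c_n = 2^n(\lambda_n - \lambda_{n-1})$. Then $(c_n)$ is square summable and
$\sum 2^{-n}c_n = \lambda$. The hyperplanes
$$x_{m_n} = 2^{-n}x_j \quad (n \geq 1) \qquad{\rm and}\qquad
x_k = \sum_n c_nx_{m_n}$$
all belong to $\Fc$, and their intersection is the line through
$e_j + \lambda e_k + \sum 2^{-n}e_{m_n}$. Joining this line with
$\bigvee_n \Cb e_{m_n}$ and intersecting the result with
$\Cb e_j \vee \Cb e_k$, we find that $\Cb(e_j + \lambda e_k) \in \Fc$.

By \eqref{hyper}, every closed hyperplane now belongs to $\Fc$. Every closed
subspace is an intersection of these.
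\end{proof}

\begin{theo}\label{main}
For every von Neumann algebra $\Mx$, the map $\Vc \mapsto \Rc_\Vc$ is a
bijection from the quantum relations on $\Mx$ onto the join relations on
$\Pc(\Mx \vt \Bc(l^2))$ that are $S$-balanced and $T$-balanced.
\end{theo}

\begin{proof}
Let $\Rc$ be such a join relation. By Lemma \ref{dictionary} (c), the
projections $E \in \Bc(l^2)$ with $(E^\perp,E) \notin \Rc$ form a complete
0,1-sublattice of $\Pc(\Bc(l^2))$. By \eqref{iso2} their ranges satisfy the
hypothesis of Lemma \ref{generate}. So $(E^\perp,E) \notin \Rc$ for all $E$.
Also \eqref{iso1} holds with $W = S$. Thus $\Rc$ satisfies condition (d) of
Theorem \ref{intrinsic}, and that theorem gives all the remaining assertions.
\end{proof}

For a quantum relation $\Vc$ and $Q \in \Pc$, let $\phi_\Vc(Q)$ be the
projection onto the closed span of $(\Vc \otimes I)\ran(Q)$. This subspace is
invariant for $\Mx' \otimes I$, so $\phi_\Vc(Q) \in \Pc$. The {\it product}
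$\Vc\Wc$ of two quantum relations is the weak* closed span of the products of
their elements.

\begin{coro}\label{maps}
The map $\Vc \mapsto \phi_\Vc$ is an order isomorphism from the quantum
relations on $\Mx$ onto the maps $\phi: \Pc \to \Pc$ which preserve arbitrary
joins (including the empty one) and satisfy
$$\phi(SQS^*) = S\phi(Q)S^* \qquad{and}\qquad \phi(TQT^*) = T\phi(Q)T^*$$
for all $Q \in \Pc$. We have $\phi_{\Mx'} = {\rm id}$ and
$\phi_{\Vc\Wc} = \phi_\Vc \circ \phi_\Wc$.
\end{coro}

\begin{proof}
Each $\phi_\Vc$ has the stated properties, and $(P,Q) \in \Rc_\Vc$ if and only
if $P\phi_\Vc(Q) \neq 0$. So $\phi_\Vc \leq \phi_\Wc$ is equivalent to
$\Rc_\Vc \subseteq \Rc_\Wc$, and hence by \eqref{recover} to
$\Vc \subseteq \Wc$.

Given $\phi$, the set $\Rc = \{(P,Q): P\phi(Q) \neq 0\}$ is a join relation.
For $W \in \{S,T\}$ we have
$$P\phi([WQ]) = 0 \quad\Leftrightarrow\quad PW\phi(Q) = 0
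\quad\Leftrightarrow\quad [W^*P]\phi(Q) = 0,$$
so $\Rc$ is $W$-balanced. Theorem \ref{main} yields $\Vc$ with
$\Rc = \Rc_\Vc$, and then $\phi = \phi_\Vc$.

The formula for $\phi_{\Mx'}$ is clear. Finally, each of the equations
$P\phi_{\Vc\Wc}(Q) = 0$ and $P\phi_\Vc(\phi_\Wc(Q)) = 0$ says that
$P(AC \otimes I)Q = 0$ for all $A \in \Vc$ and $C \in \Wc$.
\end{proof}

The next result limits how much further the hypotheses can be weakened.

\begin{prop}\label{sharp}
(a) For every $\Mx$ and every $B \in \Bc(l^2)$ there is an open $B$-balanced
join relation on $\Pc$ that is not of the form $\Rc_\Vc$.

\noindent (b) For $\Mx = \Bc(l^2)$ there is a join relation on $\Pc$ that is
$B$-balanced for all unitaries and all projections $B$ but is not of the form
$\Rc_\Vc$.

\noindent (c) For $\Mx = l^\infty$ there is a set $\Rc \subset \Pc^2$ that
satisfies (i) and (iii), and satisfies (ii) for finite families, but is not of
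the form $\Rc_\Vc$.
\end{prop}

\begin{proof}
(a) Choose a nonscalar $C \in \Bc(l^2)$ that commutes with $B$, and let
$\Rc = \{(P,Q): PCQ \neq 0\}$. Some projection $E \in \Bc(l^2)$ has
$E^\perp CE \neq 0$, so condition (d) of Theorem \ref{intrinsic} fails.

(b) Let $u = \sum 2^{-j}e_j \otimes e_j$. Call a vector {\it full} if its
support has finite codimension. Put $v \ap w$ if either $\omega_{v,w} = 0$, or
else $\omega_{v,w} \in \Cb\omega_{u,u}$ and $v$ and $w$ are not both full.

To see that this is a polarity, fix $w$ and consider the closed subspaces
$$Y = \{v: \omega_{v,w} \in \Cb\omega_{u,u}\}, \qquad
Z = \{v: \omega_{v,w} = 0\} = l^2 \otimes \supp(w)^\perp.$$
We have $\dim(Y/Z) \leq 1$. If $w$ is not full then $\{v: v \ap w\} = Y$. If
$w$ is full then $\supp(w)^\perp$ is finite dimensional, so adding an element
of $Z$ to a vector does not affect fullness. Thus either all of the vectors in
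$Y \setminus Z$ are full or none is, and $\{v: v \ap w\}$ is $Z$ or $Y$. The
other variable is treated in the same way.

Always $\omega_{v,Bw} = \omega_{B^*v,w}$. If $B$ is a unitary or a projection
of finite corank, then applying $B$ or $B^*$ does not affect fullness. If $B$
is a projection of infinite corank, then neither $Bw$ nor $B^*v$ is full. In
each case $v \ap Bw$ is equivalent to $B^*v \ap w$, so Lemma \ref{dictionary}
(b) produces a join relation which is balanced for all these $B$. But
$Su \ap Su$ holds and $u \ap u$ does not, so \eqref{iso1} fails for $W = S$.

(c) Here $\Pc$ consists of sequences of projections on $l^2$. Let
$(P,Q) \in \Rc$ if $P_jQ_j \neq 0$ for infinitely many $j$. The stated axioms
hold, but (ii) fails for the family of minimal central projections.
\end{proof}

\subsection{Other test algebras}
Let $\Nc$ be a von Neumann algebra. An {\it $\Nc$-relation} on $\Mx$ is a join
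relation on $\Pc(\Mx \vt \Nc)$ that is $B$-balanced for every $B \in \Nc$. Each
quantum relation $\Vc$ on $\Mx$ gives rise to the open $\Nc$-relation
$$\Rc_\Vc^\Nc = \{(P,Q) \in \Pc(\Mx \vt \Nc)^2: P(\Vc \otimes I)Q \neq 0\}.$$
These notions depend only on the isomorphism class of $\Nc$.

\begin{defi}
$\Nc$ is a {\it test algebra} if, for every von Neumann algebra $\Mx$, the map
$\Vc \mapsto \Rc_\Vc^\Nc$ is a bijection from the quantum relations on $\Mx$
onto the $\Nc$-relations on $\Mx$.
\end{defi}

Theorem \ref{intrinsic} says that $\Bc(l^2)$ is a test algebra. To find the
others we need some facts about slices. The {\it slices} of
$X \in \Bc(H) \vt \Nc$ are the operators $({\rm id} \otimes \rho)(X)$ with
$\rho \in \Nc_*$. For a weak* closed subspace $\Vc \subseteq \Bc(H)$, let
$F(\Vc,\Nc)$ be the set of $X$ all of whose slices lie in $\Vc$. It is a weak*
closed bimodule over $I \otimes \Nc$ and it contains $\Vc \vt \Nc$. We use the
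following two theorems of Kraus. The second is a bimodule version of the
splitting theorem of Ge and Kadison \cite{GK}.
\begin{quote}
\noindent (K1) \cite{Kr2} $\Nc$ has the weak* operator approximation property
(weak* OAP) if and only if $F(\Vc,\Nc) = \Vc \vt \Nc$ for all $H$ and all
weak* closed subspaces $\Vc \subseteq \Bc(H)$.

\noindent (K2) \cite{Kr3} If $\Nc$ is a factor with the weak* OAP, then every
weak* closed subspace of $\Bc(H) \vt \Nc$ which is a bimodule over
$I \otimes \Nc$ equals $\Vc \vt \Nc$ for some weak* closed subspace
$\Vc \subseteq \Bc(H)$.
\end{quote}
The reader may take (K1) as the definition of the weak* OAP. Semidiscrete
algebras have this property \cite{Kr1}, but not every infinite factor does
\cite{Kr2}.

\begin{theo}\label{test}
A von Neumann algebra is a test algebra if and only if it is an infinite factor
with the weak* OAP. The same is true if $\Nc$-relations are required to be
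open.
\end{theo}

\begin{proof}
Suppose first that $\Nc$ has a central projection $z \neq 0, I$, and take
$\Mx = \Cb$. Then $\{(P,Q): PzQ \neq 0\}$ is an open $\Nc$-relation which
contains $(z,z)$ but not $(z^\perp,z^\perp)$. It does not come from either of
the two quantum relations $0$ and $\Cb$.

Next let $\Nc$ be a finite factor with tracial state $\tau$. Take
$\Mx = \Bc(l^2)$, $\omega(A) = \sum 2^{-j}\langle Ae_j,e_j\rangle$, and
$\Vc = \ker\omega$. We claim that $\Rc_\Vc^\Nc = \Rc_{\Bc(l^2)}^\Nc$. Suppose
$P(\Vc \otimes I)Q = 0$. Then there is $Z \in \Mx \vt \Nc$ with
$P(A \otimes I)Q = \omega(A)Z$ for all $A$, and we must show that $Z = 0$.
Write $P$, $Q$, and $Z$ as matrices over $\Nc$. Letting $A$ run through the
matrix units gives
$$p_{ij}q_{kl} = \delta_{jk}2^{-k}z_{il}.$$
Fix $i$ and $l$, and let $g_0 = 0$ and $g_k = \bigvee_{m \leq k}[q_{ml}]$.
Then $p_{ik}g_{k-1} = 0$, so
$$2^{-k}z_{il} = p_{ik}(g_k - g_{k-1})q_{kl}.$$
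Hence $\tau([z_{il}]) \leq \tau(g_k - g_{k-1})$ for every $k$. The right sides
have sum at most $1$, so $z_{il} = 0$. This proves the claim, and $\Nc$ is not
a test algebra.

Finally let $\Nc$ be an infinite factor. We may assume
$\Nc = \Nc_0 \vt \Bc(l^2)$, where $\Nc_0 \cong \Nc$ acts in standard form on a
Hilbert space $K$. The modular conjugation carries $\Nc_0$ onto $\Nc_0'$.
Tensoring it with a conjugation on $H$ shows that $\Nc_0'$ satisfies the
condition in (K1) if and only if $\Nc$ does.

Fix $\Mx \subseteq \Bc(H)$. Call a weak* closed subspace
$\Wc \subseteq \Bc(H) \vt \Nc_0'$ {\it admissible} if it is a bimodule over
$\Mx' \vt \Nc_0' = (\Mx \vt \Nc_0)'$. An admissible $\Wc$ is a quantum
relation on $\Mx \vt \Nc_0$, and $\Rc_\Wc$ is an $\Nc$-relation on $\Mx$
because $\Wc \otimes I$ commutes with $\Nc$. Conversely, Theorem
\ref{intrinsic}, applied to $\Mx \vt \Nc_0$, shows that every $\Nc$-relation
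$\Rc$ on $\Mx$ is open and equals $\Rc_\Wc$ for a unique quantum relation $\Wc$
on $\Mx \vt \Nc_0$. For any projection $E \in \Nc_0$, being $E$-balanced forces
$(E^\perp,E) \notin \Rc$, that is, $E^\perp\Wc E = 0$. So $\Wc$ commutes with
$\Nc_0$ and is admissible. Thus $\Nc$-relations correspond bijectively to
admissible spaces.

If $\Vc$ is a quantum relation on $\Mx$ then $\Vc \vt \Nc_0'$ is admissible.
It corresponds to $\Rc_\Vc^\Nc$, since $\Nc_0'$ commutes with $\Mx \vt \Nc$,
and its set of slices is $\Vc$. So $\Vc \mapsto \Rc_\Vc^\Nc$ is injective, and
it is surjective if and only if all admissible spaces arise in this way.

If $\Nc$ has the weak* OAP, then by (K2) any admissible $\Wc$ has the form
$\Vc \vt \Nc_0'$. Here $\Vc$, being the set of slices of $\Wc$, is a bimodule
over $\Mx'$. If $\Nc$ lacks the weak* OAP, choose $\Vc \subseteq \Bc(H)$ with
$F(\Vc,\Nc_0') \neq \Vc \vt \Nc_0'$ and let $\Mx = \Bc(H)$. Then
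$F(\Vc,\Nc_0')$ is admissible and its set of slices is $\Vc$, so it is not of
the required form.

All of the $\Nc$-relations that occurred in the proof were open, which gives
the last assertion.
\end{proof}

When $\Nc$ is a matrix algebra, surjectivity fails as well, and it already does
so for finite dimensional $\Mx$. We will need the following construction again
in Section \ref{tensor}.

\begin{prop}\label{finite}
For each $n \geq 2$ there is an open $M_n(\Cb)$-relation on $M_{n+1}(\Cb)$
which is not of the form $\Rc_\Vc^{M_n(\Cb)}$.
\end{prop}

\begin{proof}
Let $t$ range over the $2n$th roots of unity, let
$x_t = (1, t, \ldots, t^n)^T$, and let $D_t = x_tx_t^T$, where the superscript
denotes transpose. By the Vandermonde determinant, any $n+1$ of the vectors
$x_t$ are linearly independent, and the $2n$ matrices
$D_t = (t^{j+k})_{0 \leq j,k \leq n}$ are linearly independent. Let $\Dc$ be
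the span of the $D_t$. For $D = \sum c_tD_t$ put
$\Sigma(D) = \{t: c_t \neq 0\}$, and define
$$\Dc_0 = \{D \in \Dc: |\Sigma(D)| \leq n\}.$$
This is a finite union of subspaces, hence closed.

We can factor $D = X\Lambda X^T$, where $X$ has columns $x_t$ for
$t \in \Sigma(D)$ and $\Lambda$ is an invertible diagonal matrix. If
$|\Sigma(D)| \leq n+1$, it follows that $\ran(D)$ is the span of these columns.
Otherwise Sylvester's inequality gives
${\rm rank}(D) \geq 2(n+1) - 2n = 2$. So every element of $\Dc$ of rank at most
one lies in $\Dc_0$. On the other hand, the matrix
$$C = \frac{1}{2n}\sum_t t^{-1}D_t \in \Dc \setminus \Dc_0$$
has entry $1$ where $j + k = 1$ and entry $0$ elsewhere, so its rank is
$2 \leq n$.

Regard vectors in $\Cb^{n+1} \otimes \Cb^n$ as $(n+1) \times n$ matrices, so
that $\omega_{v,w}(A) = \tr(Awv^*)$. The products $wv^*$ are exactly the
matrices of rank at most $n$. Put $v \ap w$ if $wv^* \in \Dc_0$. For fixed $w$,
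at most $n$ of the $x_t$ lie in $\ran(w)$, and the above description of ranges
shows that
$$v \ap w \quad\Leftrightarrow\quad
wv^* \in {\rm span}\{D_t: x_t \in \ran(w)\}.$$
So $\{v: v \ap w\}$ is a subspace. The matrices in $\Dc$ are symmetric, so
$v \ap w$ is equivalent to $\bar{w} \ap \bar{v}$. Thus $\ap$ is a polarity. It
depends only on $\omega_{v,w}$, so Lemma \ref{dictionary} (b) produces an
$M_n(\Cb)$-relation $\Rc$. This relation is open because $\Dc_0$ is closed.

If $\Rc$ came from $\Vc$, then a matrix $D$ of rank at most $n$ would lie in
$\Dc_0$ if and only if $\tr(AD) = 0$ for all $A \in \Vc$. This would hold for
each $D_t$, and hence for $C$, a contradiction.
\end{proof}

\section{Operator reflexivity}

As usual, $\Lat\Ac$ is the set of invariant projections of a set of operators
$\Ac$, and $\Alg\Lc$ is the algebra of operators leaving invariant every
projection in $\Lc$. We call $\Lc$ {\it reflexive} if $\Lc = \Lat\Alg\Lc$, and
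$\Ac$ {\it reflexive} if $\Ac = \Alg\Lat\Ac$.

\subsection{Quantum preorders}
A {\it quantum preorder} on $\Mx$ is a weak* closed algebra containing $\Mx'$.
Measurable preorders correspond to complete 0,1-sublattices of an abelian
projection lattice (\cite{W}, Theorem 1.9), and commutative lattices of this
kind are reflexive by Arveson's theorem \cite{Arv}. Here is a noncommutative
counterpart of these two facts.

\begin{theo}
Let $\Mx \subseteq \Bc(H)$ be a von Neumann algebra. Then
$\Ac \mapsto \Lat(\Ac \otimes I)$ is a bijection from the quantum preorders on
$\Mx$ onto the complete 0,1-sublattices $\Kc$ of $\Pc$ such that
$$Q \in \Kc \quad\Leftrightarrow\quad SQS^* \in \Kc \quad\Leftrightarrow\quad
TQT^* \in \Kc$$
for all $Q \in \Pc$. In particular, every such lattice is reflexive.
\end{theo}

\begin{proof}
If $\Ac$ is a quantum preorder then $\Lat(\Ac \otimes I)$ lies in $\Pc$, and it
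has the stated property because $S$, $T$, and their adjoints commute with
$\Ac \otimes I$. Also $\phi_\Ac(Q)$ is the least member of this lattice above
$Q$, so the lattice determines $\Ac$ by Corollary \ref{maps}.

Conversely, given $\Kc$, let $\phi(Q)$ be the least member of $\Kc$ above $Q$.
Then $\phi$ preserves joins. For $W \in \{S,T\}$ we have
$\phi(WQW^*) \leq W\phi(Q)W^*$. Consequently $\phi(WQW^*) = WQ'W^*$ for some
$Q' \in \Pc$ with $Q \leq Q' \leq \phi(Q)$. By hypothesis $Q' \in \Kc$, so
$Q' = \phi(Q)$. Corollary \ref{maps} now gives $\phi = \phi_\Ac$ for a quantum
relation $\Ac$, and it converts $\phi \geq {\rm id}$ and
$\phi \circ \phi = \phi$ into $\Ac \supseteq \Mx'$ and $\Ac\Ac = \Ac$. Finally,
$\Kc = \{Q \in \Pc: \phi(Q) \leq Q\} = \Lat(\Ac \otimes I)$.
\end{proof}

\subsection{Tensor products of lattices}\label{tensor}
A {\it subspace lattice} is a strongly closed lattice of projections containing
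$0$ and $I$. It is automatically complete, since monotone nets of projections
converge strongly. The tensor product $\Lc_1 \otimes \Lc_2$ is the subspace
lattice generated by the projections $L_1 \otimes L_2$ with $L_i \in \Lc_i$.
Following \cite{ST}, we say that $\Lc$ has {\it property (p)} if
$\Lc \otimes \Pc(\Bc(l^2))$ is reflexive.

\begin{theo}\label{propp}
Every subspace lattice $\Lc$ on a Hilbert space $H$ satisfies
$$\Lc \otimes \Pc(\Bc(l^2)) = \Lat((\Alg\Lc) \otimes I).$$
In particular, every subspace lattice has property (p).
\end{theo}

\begin{proof}
Let $\Kc$ be the left side and let $\Ac = \Alg\Lc$. The inclusion
$\Kc \subseteq \Lat(\Ac \otimes I)$ is clear.

Write $v \ap w$ if some $Q \in \Kc$ has $Qv = 0$ and $Qw = w$. Let $Q_w$ be the
least member of $\Kc$ that fixes $w$. Then $\{v: v \ap w\} = \ker(Q_w)$, while
$\{w: v \ap w\}$ is the range of the largest member of $\Kc$ that kills $v$. So
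$\ap$ is a polarity. It is local by (F1), since $\Kc$ contains $I \otimes E$
for every projection $E$. Let $\Vc$ be as in Theorem \ref{linear}.

If $L \in \Lc$, $\xi \in \ker(L)$, and $\eta \in \ran(L)$, then
$(\xi \otimes e_1) \ap (\eta \otimes e_1)$, and this pair is narrow. Therefore
$\langle A\eta,\xi\rangle = 0$ for all $A \in \Vc$. This shows that
$\Vc \subseteq \Ac$.

Now let $Q \in \Lat(\Ac \otimes I)$, and assume for the moment that
$Q \leq I \otimes E$ for a projection $E$ of infinite corank. Take
$w \in \ran(Q)$. For any $v \in \ran(I \otimes E - Q)$ the pair $(v,w)$ is
narrow and $\omega_{v,w}$ vanishes on $\Ac \supseteq \Vc$, so $Q_wv = 0$. Since
also $Q_w \leq I \otimes E$, we get $Q_w \leq Q$. Hence
$Q = \bigvee\{Q_w: w \in \ran(Q)\}$ belongs to $\Kc$.

For general $Q \in \Lat(\Ac \otimes I)$, define isometries $W_k$ by
$W_ke_j = e_j$ for $j \leq k$ and $W_ke_j = e_{2j}$ for $j > k$. Each has
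infinite corank, and both $W_k$ and $W_k^*$ tend strongly to $I$. The
projections $W_kQW_k^*$ are invariant for $\Ac \otimes I$, so they belong to
$\Kc$ by the previous paragraph. They converge strongly to $Q$, so
$Q \in \Kc$.
\end{proof}

\begin{coro}\label{propinf}
Let $\Nc \subseteq \Bc(K)$ be a properly infinite von Neumann algebra. Then
$\Lc \otimes \Pc(\Nc)$ is reflexive for every subspace lattice $\Lc$, and
$\Pc(\Mx) \otimes \Pc(\Nc) = \Pc(\Mx \vt \Nc)$ for every von Neumann algebra
$\Mx$.
\end{coro}

\begin{proof}
We may write $K = K_0 \otimes l^2$ and $\Nc = \Nc_0 \vt \Bc(l^2)$. Put
$\Lc_0 = \Lc \otimes \Pc(\Nc_0)$. By Theorem \ref{propp},
$$\Lc \otimes \Pc(\Nc) \supseteq \Lc_0 \otimes \Pc(\Bc(l^2))
= \Lat((\Alg\Lc_0) \otimes I).$$
The reverse inclusion holds because $(\Alg\Lc_0) \otimes I$ commutes with
$I \otimes \Nc$ and leaves $L \otimes I_K$ invariant for each $L \in \Lc$. This
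proves reflexivity. The second assertion follows, since
$\Alg(\Pc(\Mx) \otimes \Pc(\Nc)) = (\Mx \vt \Nc)'$.
\end{proof}

The second assertion was proved in \cite{ST} under the different hypothesis
that one of the algebras is injective. We finish with the scalar case of the
lattice tensor product problem.

\begin{theo}\label{scalars}
Let $K$ be a Hilbert space. The formula
$$\Lat(\Ac \otimes I_K) = \Lat\Ac \otimes \Pc(\Bc(K))$$
holds for every reflexive algebra $\Ac$ if and only if $\dim K = 1$ or $K$ is
infinite dimensional. If $2 \leq \dim K = n < \infty$, it fails for a
reflexive algebra on $\Cb^{2n+2}$.
\end{theo}

\begin{proof}
The case $\dim K = 1$ is trivial. If $K$ is infinite dimensional, the right
side is reflexive by Corollary \ref{propinf}. Its algebra consists of the
operators that commute with $I \otimes \Bc(K)$ and leave $L \otimes I$
invariant for all $L \in \Lat\Ac$. That algebra is $\Ac \otimes I_K$, so the
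formula holds.

Now let $K = \Cb^n$ with $n \geq 2$, let $H = \Cb^{n+1}$, and adopt the
notation of the proof of Proposition \ref{finite}. Put
$\Vc = \{A: \tr(AD) = 0$ for all $D \in \Dc\}$ and
$$\Ac = \left\{\begin{bmatrix} aI & A\\ 0 & bI \end{bmatrix}:
a,b \in \Cb,\ A \in \Vc\right\} \subseteq \Bc(H \oplus H).$$
The invariant subspaces of $\Ac$ are the sums $H_1 \oplus H_2$ with
$\Vc H_2 \subseteq H_1$. An operator that leaves all the subspaces
$H_1 \oplus 0$ and $H \oplus H_2$ invariant is upper triangular with scalar
diagonal blocks. If it also preserves the invariant subspaces
$\{\bar{x}_t\}^\perp \oplus \Cb x_t$, then its corner $A$ satisfies
$\tr(AD_t) = \langle Ax_t,\bar{x}_t\rangle = 0$ for all $t$. So $\Ac$ is
reflexive.

On $(H \otimes K) \oplus (H \otimes K)$ consider
$$\Kc = \{Q_1 \oplus Q_2: (Q_1^\perp,Q_2) \notin \Rc\}.$$
This is a subspace lattice, by Lemma \ref{dictionary} (c) and the openness of
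$\Rc$. It contains $I \otimes E$ for each projection $E$ on $K$, because
$0 \in \Dc_0$. Suppose $L \in \Lat\Ac$ has range $H_1 \oplus H_2$, and let $v$
and $w$ be elementary tensors in $H_1^\perp \otimes K$ and $H_2 \otimes K$
respectively. Then $\omega_{v,w}$ vanishes on $\Vc$, so $wv^*$ is an element of
$\Dc$ of rank at most one, and hence $v \ap w$. Passing to spans, we get
$L \otimes I \in \Kc$. Therefore
$\Lat\Ac \otimes \Pc(\Bc(K)) \subseteq \Kc$.

Finally, write $C = wv^*$. The projection onto $\{v\}^\perp \oplus \Cb w$ is
invariant for $\Ac \otimes I_K$ because $C \in \Dc$, but it does not belong to
$\Kc$ because $C \notin \Dc_0$.
\end{proof}

\end{document}
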